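\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{pro}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\def\ot{\otimes}
\def\la{\lambda}
\def\Red{\mathrm{Red}}
\def\tr{\mathrm{tr}\,}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\noindent{\it #1}.}
\def\qed{\hfill$\square$\medskip}

\title{Reduced States and Crystalline Ground States\\
of Nearest Neighbour Qubit Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The set of two-site reduced states of translation invariant qubit
chains is considered. The least magnetization on a one-parameter
family of its faces is found in closed form. It is discontinuous
at every rational angle. It follows that the set defines the integers
and is not definable in any o-minimal structure. This answers a
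question of Blakaj and Wolf. It is further shown that, for every
$b\geq3$, translation symmetry is spontaneously broken with period $b$
on an open set of nearest neighbour qubit interactions.
\end{abstract}

\section{Introduction}
In this paper we ask how complicated the ground states of a translation
invariant chain of qubits with nearest neighbour interaction can be.

Let $\Red_d$ be the set of density matrices on $\C^d\ot\C^d$ obtained by
restricting a translation invariant state of the infinite chain to two
adjacent sites. It is compact and convex. The ground state energy per site
of an interaction $h$ is the minimum of $\tr\rho h$ over $\rho\in\Red_d$
\cite{VC}. A description of $\Red_d$ therefore gives the energy of all
such chains at once.

Blakaj and Wolf \cite{BW} proved that $\Red_d$ is not semialgebraic for
$d\geq2$. They asked whether a finite description becomes possible when
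transcendental functions are allowed. Assuming Schanuel's conjecture, they
showed that for some $d$ the set $\Red_d$ has no definition without
parameters in the real exponential field $\R_{\exp}$. Their $d$ comes from
the encoding of a Turing machine in the interaction. Non-semialgebraicity
is also known for marginals of classical systems on $\Z^2$ \cite{WN} and
for quantum correlations in Bell experiments \cite{GJL}.

We answer the question for every $d\geq2$ and without hypothesis. Consider
the Hamiltonian
\begin{equation}
H=\sum_j|\psi\rangle\langle\psi|_{j,j+1}+\la\sum_j\sigma^x_j,
\qquad
\psi=|00\rangle+|11\rangle-2\cos\theta\,|10\rangle,
\label{model}
\end{equation}
where $0<\theta<\pi/2$. At $\la=0$ this is one of the gapless frustration
free chains classified by Bravyi and Gosset \cite{BG}. Let $m(\theta)$ be
the least value of $\av{\sigma^x}$ among its translation invariant states
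of zero energy, and set $\varrho=(1-\sin\theta)/\cos\theta$. We shall prove
that
\begin{equation}
m(\theta)=
\begin{cases}
\varrho-2\tan\theta\,\dfrac{\varrho^b}{1-\varrho^b}
&\text{if $\theta=\pi a/b$ in lowest terms},\\[2mm]
\varrho&\text{if $\theta/\pi$ is irrational}.
\end{cases}
\label{thomae}
\end{equation}
From this formula we deduce that $\Z$ can be defined from $\Red_d$ by a
first order formula over the real field. Thus any family of functions which
describes $\Red_d$ must already describe the integers. This rules out
$\R_{\exp}$, with arbitrary real parameters, and every other o-minimal
structure. We also deduce that the solvability of polynomial conditions on
several elements of $\Red_2$ is undecidable.

The jumps in (\ref{thomae}) come from phases of the chain at $\la>0$. We
shall prove that for $\theta=\pi a/b$ and small $\la>0$ the ground states of
(\ref{model}) have long range order of period $b$, and that the order
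survives small perturbations of $H$. So every period $b\geq3$ occurs on an
open set of two-qubit interactions. A classical chain with two states per
site and a generic nearest neighbour interaction has period $1$ or $2$.

Unbounded periods are known for classical chains with continuous variables
\cite{AL}. They were also found in the dimer--plaquette chain \cite{SR},
which has four spins per cell and a local conservation law. We know no
earlier example with one qubit per site and nearest neighbour coupling.
The stability theorems of \cite{BKU,DFF,NSY} start from a gapped reference
Hamiltonian and do not apply to (\ref{model}). A Peierls argument for certain
gapless magnets in two dimensions is given in \cite{YL}. Our contours lie in
space and imaginary time, and their weights are complex. The main point is to
show that cutting the chain gains an energy $o(\sqrt\la)$, whereas a domain
wall costs an energy of order $\sqrt\la$.

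The paper is arranged in the following way.

Section 2 fixes the notation. The states of zero energy are determined in
section 3. Formula (\ref{thomae}) and its consequences for $\Red_d$ are
proved in section 4. In section 5 we state the theorem on long range order
and reduce it to a proposition on finite chains. Section 6 contains an
example. The proposition is proved in sections 7, 8 and 9, which treat the
energy of a block, the boundary energy and the contours respectively.
Remaining questions are collected in section 10. An estimate on block
averages is proved in the appendix.

\section{Preliminary}
We write $\sigma^1=\sigma^x,\sigma^2,\sigma^3$ for the Pauli matrices. Let
$P=|\psi\rangle\langle\psi|$ with $\psi$ as in (\ref{model}), and let $P_j$
be $P$ acting on the sites $j,j+1$. For an interval $I$ we denote by $K_I$
the sum of the $P_j$ acting inside $I$. We have
\begin{equation}
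\av{\psi|u\ot u'}=\det(Tu,u'),
\qquad
T=\begin{pmatrix}0&1\\-1&2\cos\theta\end{pmatrix}.
\label{T}
\end{equation}
The eigenvalues of $T$ are $e^{\pm i\theta}$. Hence $\det T=1$ and the powers
of $T$ are bounded.

By (\ref{T}) a vector $\Phi$ lies in $\ker K_I$ if and only if
$(\bigotimes_jT^{-j})\Phi$ is a symmetric tensor. Therefore (cf.
\cite{B,BG})
\begin{equation}
\ker K_I=\mathrm{span}\Big\{\bigotimes_{j\in I}T^jv\ \Big|\ v\in\C^2\Big\}.
\label{ker}
\end{equation}
For $v\neq0$ let $\omega_v$ be the product state of the infinite chain whose
$j$-th factor is proportional to $T^jv$. Its Bloch vectors are
$n_j^\alpha(v)=\omega_v(\sigma_j^\alpha)$. We set
$v_*=|0\rangle-|1\rangle$ and $n_j=n_j(v_*)$.

For a unit vector $\Phi$ of a finite chain we write
$\av{A}=\av{\Phi,A\Phi}$. The letters $c,C$ denote positive constants which
depend only on $\theta$, unless a subscript says otherwise.

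Suppose that $\theta=\pi a/b$, so that $T^b=\pm1$. The residue of a site
modulo $b$ is called its class.

\begin{lem}\label{move}
Let $\tau$ be the transposition of two sites $i,j\in I$ of the same class.
Then $\|(\tau-1)\Phi\|^2\leq C|i-j|\av{K_I}$.
\end{lem}

\pf{Proof}
Let first $j=i+b$. By (\ref{ker}), $\tau-1$ vanishes on $\ker K_{[i,j]}$, so
$(\tau-1)^2\leq CK_{[i,j]}$. In general $\tau$ is a product of fewer than
$2|i-j|/b$ transpositions $\tau_k$ of this kind, each occurring at most
twice. Now use $\|(\tau-1)\Phi\|\leq\sum_k\|(\tau_k-1)\Phi\|$ and the Schwarz
inequality.\qed

The lemma will often be combined with
$|\av{\tau A\tau}-\av{A}|\leq2\|A\|\,\|(\tau-1)\Phi\|$.

\section{States of zero energy}
In this section and the next $\theta\in(0,\pi/2)$ is arbitrary.

\begin{pro}\label{mix}
A state $\omega$ of the infinite chain with $\omega(P_j)=0$ for all $j$ is of
the form $\int\omega_v\,d\mu(v)$, where $\mu$ is a probability measure on
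$\C P^1$.
\end{pro}

\pf{Proof}
The argument is of de Finetti type (cf. \cite{St}). The states in question
form a closed face of the state space, and $v\mapsto\omega_v$ is continuous.
By the Krein--Milman theorem it is enough to show that a pure state $\omega$
of this face is some $\omega_v$.

Let $\rho_i$ and $\rho_{ij}$ be its reduced density matrices. By (\ref{ker})
the functional $u\ot u'\mapsto\det(T^{j-i}u,u')$ vanishes on the range of
$\rho_{ij}$. Fix $i$ and let $j\to\infty$ along a sequence for which
$T^{j-i}\to S$ and $\rho_j\to\rho'$. Then $\det S=1$. The GNS representation
of $\omega$ is irreducible, and every weak limit point of $\sigma_j^\alpha$
lies in its commutant. These limit points are therefore scalars, and
$\rho_{ij}\to\rho_i\ot\rho'$.

It follows that $\det(Su,u')=0$ for all $u$ in the range of $\rho_i$ and all
$u'$ in the range of $\rho'$. So $\rho_i$ has rank one. Thus $\omega$ is a
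pure product state, and (\ref{T}) gives $\omega=\omega_v$.\qed

\begin{pro}\label{orbit}
The limit $\bar n(v)=\lim_{N\to\infty}N^{-1}\sum_{j=1}^Nn^1_j(v)$ exists. Its
minimum over $\C P^1$ is the right hand side of (\ref{thomae}). If
$\theta=\pi a/b$ in lowest terms, the minimum is attained exactly at the $b$
distinct points $T^pv_*$, $p\in\Z/b\Z$, and the Hessian is positive definite
there.
\end{pro}

\pf{Proof}
Write $T^jv=(\xi_j,\xi_{j+1})$ with $\xi_j=Ae^{ij\theta}+Be^{-ij\theta}$ and
$|A|^2+|B|^2=1/2$. Define $\kappa\in[0,1]$ and $\varphi$ by
$\kappa e^{i\varphi}=-4A\bar Be^{i\theta}$, and set
$\epsilon=\kappa\cos\theta$. Then
$$
|\xi_j|^2+|\xi_{j+1}|^2=1-\epsilon\cos(\varphi+2j\theta),\qquad
2\,\mathrm{Re}\,\xi_j\bar\xi_{j+1}=\cos\theta-\kappa\cos(\varphi+2j\theta).
$$
Taking the quotient and expanding in a Fourier series we get, with
$r=\epsilon/(1+\sqrt{1-\epsilon^2})$,
\begin{align}
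n^1_j(v)&=\frac1{\cos\theta}
\Big(1-\frac{\sin^2\theta}{1-\epsilon\cos(\varphi+2j\theta)}\Big)\nonumber\\
&=\frac1{\cos\theta}
\Big(1-\frac{\sin^2\theta}{\sqrt{1-\epsilon^2}}
\sum_{l\in\Z}r^{|l|}e^{il(\varphi+2j\theta)}\Big).
\label{fourier}
\end{align}
The average over $j$ keeps the terms with $l\theta\in\pi\Z$. So we have to
maximize
$$
f(\kappa,\varphi)=(1-\epsilon^2)^{-1/2}
\sum_{l\theta\in\pi\Z}r^{|l|}\cos l\varphi .
$$
We have $f(\kappa,\varphi)\leq f(\kappa,0)$, and
$\partial_\kappa f(\kappa,0)>0$ for $\kappa>0$. At $\kappa=1$ we have
$r=\varrho$ and $\sqrt{1-\epsilon^2}=\sin\theta$. This gives the value of the
minimum.

For $\theta=\pi a/b$ the maxima of $f$ are at $\kappa=1$,
$\varphi\in(2\pi/b)\Z$. The point with $\varphi=0$ has $n_0^1=-1$ and so is
$v_*$. The matrix $T$ adds $2\theta$ to $\varphi$. Near these points
$y=\log|A/B|$ and $\varphi$ are coordinates, and $\kappa=1/\cosh y$. At the
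maxima $f_{yy}=-\partial_\kappa f<0$, $f_{\varphi\varphi}<0$ and
$f_{y\varphi}=0$.\qed

\section{Non-definability of the set of reduced states}
We regard $\Red_d$ as a subset of a real vector space by taking the real and
imaginary parts of the matrix entries. An expansion of the real field is
called o-minimal if each subset of $\R$ definable in it with parameters is a
finite union of points and intervals. Examples are $\R_{\exp}$ \cite{W} and
its expansion by all restricted analytic functions \cite{DM}.

\begin{theo}\label{main1}
The number
$$
m(\theta)=\min\{\tr\rho(\sigma^x\ot1)\mid\rho\in\Red_2,\ \tr\rho P=0\}
$$
is given by (\ref{thomae}).
\end{theo}

\begin{cor}\label{logic}
Let $d\geq2$.

(i) The set $\Z$ is definable in $(\R,+,\cdot,\Red_d)$. In particular
$\Red_d$ is not definable in any o-minimal expansion of the real field.

(ii) No algorithm decides whether a Boolean combination of polynomial
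equations and inequalities with integer coefficients, in the entries of
matrices $\rho_1,\dots,\rho_N$, has a solution with all $\rho_k\in\Red_d$.
Here $N$ is part of the input.
\end{cor}

\pf{Proof of Theorem \ref{main1}}
Let $\omega$ be translation invariant with $\omega(P_0)=0$. By Proposition
\ref{mix} and dominated convergence,
$\omega(\sigma_0^x)=\int\bar n(v)\,d\mu(v)$. Conversely, a limit point of the
translation averages of $\omega_v$ is such a state, and its magnetization is
$\bar n(v)$. Now apply Proposition \ref{orbit}.\qed

\pf{Proof of Corollary \ref{logic}}
The elements of $\Red_d$ supported on $\C^2\ot\C^2$ form $\Red_2$. So we may
assume $d=2$.

For $\theta=\pi a/b$ we have
$$
\varrho^b=\exp\Big(-\frac{\pi a}{\theta}\int_0^\theta\frac{dt}{\cos t}\Big).
$$
If $a\geq2$ this is less than $e^{-2\pi}<1/100$. If $a=1$, then
$\theta\leq\pi/3$ and it is at least $(2-\sqrt3)^3>1/100$. By Theorem
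\ref{main1}, $\theta$ is therefore one of the angles $\pi/n$, $n\geq3$, if
and only if
\begin{equation}
\exists\rho\in\Red_2:\quad\tr\rho P=0,\quad
\tr\rho(\sigma^x\ot1)<\varrho-\tfrac2{99}\tan\theta .
\label{exist}
\end{equation}
The conditions here are semialgebraic in $\rho$ and $e^{i\theta}$.

(i) The set of the numbers $x_n=1/\sin(\pi/n)$ is thus definable, and
$x_n-n/\pi\to0$. The set of limit points of $x_n-x_{n'}$ as $n,n'\to\infty$
is definable as well, and it equals $\pi^{-1}\Z$. Dividing it by its least
positive element we obtain $\Z$.

(ii) We represent an integer $n\geq10$ by the point $e^{i\pi/n}$. By
(\ref{exist}) the set of these points has an existential definition. Each
single point is algebraic. For $n\geq10$ we have $0<x_n-n/\pi<0.06$. Hence,
for $n,n',k\geq10$,
$$
k=n+n'\iff|x_n+x_{n'}-x_k|<1/6 .
$$
After adding multiples of $10$ to both sides, every linear equation with
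integer coefficients is expressed by this relation and auxiliary variables.
Next,
$$
k=n(n+1)\iff e^{i\pi/n}=e^{i\pi/(n+1)}e^{i\pi/k},
$$
and $2nn'$ is a linear combination of the values of $t(t+1)$ at
$t=n,n',n+n'$.

So a Diophantine equation in natural numbers, with its unknowns shifted by
$10$, is effectively transformed into an existential sentence about elements
of $\Red_2$ and real numbers. The real variables are removed by Tarski's
quantifier elimination. The solvability of Diophantine equations is
undecidable \cite{M}.\qed

\section{Ground states of period $b$}
From now on $\theta=\pi a/b\in(0,\pi/2)$ is fixed, in lowest terms, and
$m=m(\theta)$. Let $0<\la<1$. A perturbation is a finite sum
$w=\sum_{\ell\geq1}w^{(\ell)}$, where $w^{(\ell)}$ is Hermitian and acts on
the sites $0,\dots,\ell$. We call it admissible if
$$
\sum_\ell2^\ell\|w^{(\ell)}\|<\la^{3/2}.
$$
Set $h=P_0+\la(\sigma^x_0-m)+w$. By a ground state of $h$ we mean a
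translation invariant state which minimizes $\omega(h)$.

\begin{theo}\label{main2}
For each $\eta>0$ there is $\la_0>0$ with the following property. If
$0<\la<\la_0$ and $w$ is admissible, every ground state $\omega$ of $h$
satisfies
\begin{equation}
\Big|\omega(\sigma_0^\alpha\sigma_j^{\alpha'})
-\frac1b\sum_{p=0}^{b-1}n_p^\alpha n_{p+j}^{\alpha'}\Big|\leq\eta
\qquad\text{for all $j\geq1$ and all $\alpha,\alpha'$}.
\label{lro}
\end{equation}
\end{theo}

\begin{cor}\label{period}
For each $b\geq3$ there is a non-empty open set of Hermitian operators on
$\C^2\ot\C^2$ for which every ground state is the average of the $b$ distinct
translates of a state of least period $b$.
\end{cor}

We first pass to finite chains and introduce coarse grained variables. Let
$H_I$ be the sum of those translates of $P_0$, $\la(\sigma_0^x-m)$ and
$w^{(\ell)}$ which act inside $I$. Let $E(L)$ be the least eigenvalue of
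$H_{[0,L-1]}$, with $E(0)=0$. As is well known, $e=\lim E(L)/L$ is the minimum
of $\omega(h)$. Hence a limit point of the translation averages of lowest
eigenvectors is a ground state. The symbol $o(\cdot)$ will refer to
$\la\to0$ and is uniform in $w$, $L$ and the eigenvector.

The $3b$ sites $3bi,\dots,3bi+3b-1$ form the $i$-th {\it cell}. For
$0\leq k<b$ and $\alpha=1,2,3$ we set
$$
y_i^{k\alpha}=\sigma^\alpha_{3bi+(\alpha-1)b+k}.
$$
Each site carries exactly one of these operators, so they all commute. We
treat them as random variables. A {\it block} is a union $I$ of consecutive
cells. If it has $r$ cells we put
$$
Y_I=\frac1r\sum_iy_i\in[-1,1]^{3b},
$$
the sum being over the cells of $I$. The points
$(n_0(v),\dots,n_{b-1}(v))$, $v\in\C P^1$, form a smoothly embedded sphere
${\cal S}\subset\R^{3b}$. The points $Y^p\in{\cal S}$ given by $v=T^pv_*$ are
called the {\it wells}.

Let $R=\lfloor c_0\la^{-1/2}\rfloor$, where $c_0$ is the constant of
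Proposition \ref{block} below. Given an integer $\nu$, we take $L$ such that
$[0,L-1]$ is divided into {\it segments} $z=0,\dots,N$ of $\nu R$ cells each,
with $N\geq1$. Let $Z_z$ be the variable $Y_I$ of the segment $z$. Let
$\delta>0$ be less than a quarter of the least distance between two wells.
The {\it label} $s_z$ is $p$ if $|Z_z-Y^p|\leq\delta$, and $*$ if there is no
such $p$.

\begin{pro}\label{finite}
For each such $\delta$ there is $\nu$ such that, for small $\la$, every
lowest eigenvector $\Phi$ of $H_{[0,L-1]}$ has the following properties.

(i) $\av{K_I}=o(\sqrt\la)$ for every segment $I$.

(ii) If $z\neq z'$ lie in $[0,N-1]$ at distance at least $|z-z'|$ from its
ends, then $s_z=s_{z'}\neq*$ with probability at least $1-\delta$.
\end{pro}

The proof is completed in section \ref{contour}.
\medskip

\pf{Proof of Theorem \ref{main2}}
Fix $j,\alpha,\alpha'$. Let $i$ be a site far from the ends, and let $z,z'$
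be the segments of $i,i+j$. Choose at random a site $i_1$ of the segment $z$
which has the class of $i$ and carries $\sigma^\alpha$. Choose $i_2$
independently in the same way for $i+j$, $z'$ and $\alpha'$. With probability
$1-O(1/R)$ the four sites are distinct. We then transpose $i$ with $i_1$ and
$i+j$ with $i_2$. By Lemma \ref{move} and (i) each transposition changes
$\Phi$ by $o(1)$. Hence, reading the first upper index modulo $b$,
$$
\av{\sigma_i^\alpha\sigma_{i+j}^{\alpha'}}
=\av{Z_z^{i,\alpha}Z_{z'}^{i+j,\alpha'}}+o(1)
=\sum_p\mathrm{Prob}(s_z=p)\,n_{i+p}^\alpha n_{i+j+p}^{\alpha'}
+O(\delta)+o(1).
$$
The second equality is (ii), applied to $z,z+1$ when $z=z'$. The errors do
not depend on $j$. We average over the sites $i$ of a segment, then over the
segments, and let $L\to\infty$. For small $\delta$ and $\la$ this gives, for
every admissible $w$, one ground state which satisfies (\ref{lro}).

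Now let $\omega$ be any ground state of $h$, and let
$O=\pm\sigma_0^\alpha\sigma_j^{\alpha'}$. For small $t>0$ the perturbation
$w-tO$ is admissible. So $h-tO$ has a ground state $\omega'$ satisfying
(\ref{lro}). Adding $\omega(h)\leq\omega'(h)$ and
$\omega'(h-tO)\leq\omega(h-tO)$ we get $\omega(O)\leq\omega'(O)$. The two
signs give (\ref{lro}) for $\omega$.\qed

\pf{Proof of Corollary \ref{period}}
Take $a=1$ and fix a small $\la$. The operators $h$ with admissible
$w=w^{(1)}$ form an open set. Let $\omega$ be a ground state, let
$M_n=n^{-1}\sum_{i=1}^n\cos(2i\theta)\sigma_i^x$, and let $\omega'$ be a limit
point of the functionals $A\mapsto\omega((1+M_n)A)$.

We have $1+M_n\geq0$ and $\omega(M_n)\to0$, and $M_n$ asymptotically commutes
with local operators. So $\omega'$ is a state. Up to terms of norm $O(1/n)$,
$M_n$ is invariant under the shift by $b$, and the sum of $b$ consecutive
translates of it is zero. So $\omega'$ has period $b$ and the average of its
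translates is $\omega$.

By (\ref{fourier}), $n^1_j$ is even in $j$ and
$$
\hat n:=\frac1b\sum_{j=0}^{b-1}n_j^1\cos2j\theta
=-\tan\theta\,\frac{\varrho+\varrho^{b-1}}{1-\varrho^b}\neq0 .
$$
By (\ref{lro}),
$|\omega'(\sigma_j^x)-\omega(\sigma_0^x)-\hat n^2\cos2j\theta|\leq\eta$. If
$2\eta<\hat n^2(1-\cos(2\pi/b))$, then
$\omega'(\sigma_j^x)<\omega'(\sigma_0^x)$ unless $b$ divides $j$.\qed

\section{The case $b=3$}
\noindent{\bf Example.}
Let $\theta=\pi/3$, so that $\psi=|00\rangle+|11\rangle-|10\rangle$. The
matrix $T$ permutes cyclically the lines spanned by $(1,-1)$, $(1,2)$ and
$(2,1)$. Their magnetizations are $-1$, $4/5$ and $4/5$. Thus $m(\pi/3)=1/5$,
in agreement with (\ref{thomae}). On the other hand $m(\theta)$ tends to
$2-\sqrt3=0.267\ldots$ as $\theta\to\pi/3$ with $\theta\neq\pi/3$.

By Theorem \ref{main2}, as $\la\downarrow0$ the ground state correlation
$\omega(\sigma^x_0\sigma^x_j)$ tends to $19/25$ if $3$ divides $j$, and to
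$-8/25$ otherwise. The convergence is uniform in $j\geq1$.

\section{Lower bound for the energy of a block}
The next proposition says that $Y_I$ behaves like a slowly varying point of
${\cal S}$ when $K_I$ is small. It is proved in the appendix.

\begin{pro}\label{rep}
Let $I$ be a block of $r$ cells, $Y=Y_I$, and let $\Phi$ be any unit vector.
Let $f$ be a smooth real function on $\R^{3b}$.

(i) If $I'$ consists of the first or the last $l$ cells of $I$, then
$\av{|Y_{I'}-Y|^2}\leq C(l^{-1}+r\av{K_I})$.

(ii) If $\bar\sigma^{k\alpha}$ is the mean of $\sigma^\alpha_j$ over the
sites of class $k$ in $I$, then
$|\av{f(Y)(\bar\sigma^{k\alpha}-Y^{k\alpha})}|\leq C_f(r^{-1}+\av{K_I})$.

(iii) If $f\geq0$ on ${\cal S}$, then
$\av{f(Y)}\geq-C_f(r^{-1}+r\av{K_I})$.
\end{pro}

Set $D(Y)=\prod_p|Y-Y^p|^2$. On $[-1,1]^{3b}$ this function is comparable to
the square of the distance from $Y$ to the set of wells.

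\begin{pro}\label{block}
There is $c_0>0$ such that every block $I$ of $r\leq c_0\la^{-1/2}$ cells
satisfies
$$
H_I\geq\tfrac12K_I+c\la rD(Y_I)-C\la .
$$
\end{pro}

\pf{Proof}
By Proposition \ref{orbit} the function $\sum_k(Y^{k1}-m)-cD(Y)$ is
non-negative on ${\cal S}$ for small $c$. Parts (ii) and (iii) of Proposition
\ref{rep} give
$$
\la\sum_{j\in I}(\sigma_j^x-m)\geq3c\la rD(Y_I)-C\la-C\la r^2K_I .
$$
Choose $c_0$ with $Cc_0^2\leq1/2$. The terms coming from $w$ have total norm
at most $Cr\la^{3/2}\leq C\la$.\qed

The translates of the $w^{(\ell)}$ which involve a given site have total norm
less than $\la$. Hence, for adjacent intervals $I,J$ joined by the bond
$(j,j+1)$,
\begin{equation}
H_{I\cup J}\geq H_I+H_J+P_j-\la .
\label{cut}
\end{equation}
So if $J$ is a union of $n$ consecutive blocks $I_x$ of $R$ cells,
\begin{equation}
H_J\geq\tfrac12K_J+c\sqrt\la\sum_xD(Y_{I_x})-Cn\la .
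\label{many}
\end{equation}
Cutting an arbitrary interval into blocks and fewer than $3b$ further sites,
we get $E(L)\geq-C\la(1+L\sqrt\la)$. The trial state $\omega_{v_*}$ gives
$e\leq\la^{3/2}$. Also (\ref{cut}) gives $E(nL)\geq n(E(L)-\la)$. Thus
\begin{equation}
|e|\leq C\la^{3/2},\qquad
-C\la(1+L\sqrt\la)\leq E(L)\leq eL+\la .
\label{crude}
\end{equation}

\section{Boundary energy}
The lower bound in (\ref{crude}) is too weak for long intervals. We now
compare $E(L)$ with $eL$ uniformly in $L$.

\begin{pro}\label{bdry}
We have $G:=\sup_{L\geq0}(eL-E(L))=o(\sqrt\la)$.
\end{pro}

\pf{Proof}
Products of lowest eigenvectors show that $E(nL)\leq n(E(L)+C)$. So $G$ is
finite. By (\ref{cut}) we can choose a multiple $L$ of $3b$ with
\begin{equation}
E(L)\leq eL-G+C\la .
\label{choice}
\end{equation}
If $L\leq12bR$, then $G\leq C\la$ by (\ref{crude}). Suppose that $L>12bR$ and
let $\Phi$ be a lowest eigenvector. We shall alter it near the ends at small
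cost, so that copies of it can be joined together.
\medskip

{\it Step 1. Energy near the ends.}
Let $I_-,I_+$ be the first and the last $R$ cells, and $J_-,J_+$ the first
and the last $2R$ cells. Let $M$ be the complement of $I_-\cup I_+$. Cut off
$J_\pm$ by (\ref{cut}) and bound the energy of the rest by the definition of
$G$. With (\ref{choice}) this gives $\av{H_{J_-}}+\av{H_{J_+}}\leq C\la$. By
(\ref{many}),
\begin{equation}
\av{K_{J_\pm}}\leq C\la,\qquad\av{D(Y_{I_\pm})}\leq C\sqrt\la .
\label{ends}
\end{equation}
Cutting off $I_\pm$ instead, and using $H_{I_\pm}\geq-C\la$, we get
\begin{equation}
X:=H_M-e|M|+G\geq0,\qquad\av{X}\leq C\la .
\label{X}
\end{equation}

{\it Step 2. Reading the well from the discarded sites.}
We describe the right end. The left end is treated in the same way. Fix an
integer $n\geq1$, and let $\Delta$ consist of the last $n+1$ sites of $M$.
Constants $C$ will not depend on $n$, and $\la$ is small depending on $n$.

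Let $I'$ consist of the $R'=\lceil\la^{-1/3}\rceil$ cells of $I_+$ next to
$M$. Put $Y=Y_{I_+}$ and $Y'=Y_{I'}$. Take smooth functions $\chi_p,\chi_p'$
with values in $[0,1]$ which equal $1$ near $Y^p$. We require that the
$\chi_p$ have disjoint supports and do not depend on $n$, and that $\chi'_p$
vanishes at distance more than $n^{-2}$ from $Y^p$. Set
$$
F_p=\chi_p(Y)\chi_p'(Y').
$$
These operators act outside $M$, and $\sum_pF_p^2\leq1$. By (\ref{ends}) and
Proposition \ref{rep}(i), both $\av{D(Y)}$ and $\av{|Y'-Y|^2}$ tend to zero.
Hence $\av{\sum_pF_p^2}\to1$.

Fix $p$. Let $q_j=(1-n_{j+p}\cdot\sigma_j)/2$ be the projection at the site
$j$ orthogonal to $T^{j+p}v_*$. We claim that, for distinct $i,j\in\Delta$,
\begin{equation}
\av{F_p^2q_j}\leq C\sqrt\la,\qquad
\av{F_p^2q_iq_j}\leq Cn^{-2}\sqrt\la+o(\sqrt\la).
\label{qq}
\end{equation}

Let $k$ be the class of $j$ and put
$q(Y)=(1-\sum_\alpha n^\alpha_{j+p}Y^{k\alpha})/2$. On ${\cal S}$ we have
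$q(Y)\leq|Y-Y^p|^2/4$, so $CD-\chi_p^2q\geq0$ there. By Proposition
\ref{rep}(iii) and (\ref{ends}), $\av{\chi_p(Y)^2q(Y)}\leq C\sqrt\la$.

For each site $j'$ of $I_+$, the operator $\chi_p(Y)$ is within $C/R$ of one
which acts on $I_+\setminus\{j'\}$. So Proposition \ref{rep}(ii) gives a site
$j'\in I_+$ of class $k$ with $\|q_{j'}\chi_p(Y)\Phi\|^2\leq C\sqrt\la$. If
$\tau$ transposes $j$ and $j'$, then
$$
\|\chi_p(Y)q_j\Phi\|\leq\|q_{j'}\chi_p(Y)\Phi\|+C/R+\|(\tau-1)\Phi\|
\leq C\la^{1/4}
$$
by Lemma \ref{move}. This proves the first inequality in (\ref{qq}).

For the second let $j'\in I'$ be a site of class $k$ which carries
$\sigma^\alpha$, and let $\tau$ transpose $j$ and $j'$. Then
$\|\tau F_p\tau-F_p\|\leq C_n/R'$ and $\|(\tau-1)\Phi\|^2\leq CR'\la$. So the
vector $\Psi=F_pq_i\Phi$ satisfies
$$
\|\Psi\|\leq C\la^{1/4},\qquad\|(\tau-1)\Psi\|\leq C_n\la^{1/3}.
$$
Hence $\av{\Psi,\sigma_j^\alpha\Psi}$ and $\av{\Psi,\sigma^\alpha_{j'}\Psi}$
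differ by at most $C_n\la^{7/12}$. Averaging over $j'$ and summing over
$\alpha$ we obtain
$$
\av{F_p^2q_iq_j}=\av{\Psi,q(Y')\Psi}+o(\sqrt\la).
$$
Since $|q|\leq n^{-2}$ on the support of $\chi'_p$, the claim follows.
\medskip

{\it Step 3. Damping.}
At each site $j\in\Delta$ use an orthonormal basis $|0\rangle,|1\rangle$ with
$q_j=|1\rangle\langle1|$. Let $t_j$ decrease linearly from $1$ at the first
site of $\Delta$ to $0$ at the last. Let $\Gamma_p$ be the product over
$j\in\Delta$ of the amplitude damping channels with Kraus operators
$$
|0\rangle\langle0|+t_j|1\rangle\langle1|,\qquad
(1-t_j^2)^{1/2}|0\rangle\langle1| ,
$$
acting on observables. The channel does nothing at the first site of
$\Delta$, and it puts the last site of $M$ in the pure state $|0\rangle$.

On a bond $(j,j+1)$ of $\Delta$ we have in these bases
$\langle\psi|=\psi_{10}\langle10|+\psi_{01}\langle01|+\psi_{11}\langle11|$.
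The product of the two first Kraus operators transforms this into
$$
t_j\langle\psi|+(t_{j+1}-t_j)\psi_{01}\langle01|
+t_j(t_{j+1}-1)\psi_{11}\langle11| .
$$
The other three products transform it into multiples of $\langle11|$. Hence
$\Gamma_p(P_j)\leq3P_j+Cn^{-2}q_{j+1}+Cq_jq_{j+1}$. So
$\Gamma_p(K_M)\leq K_M+B_p$, where
$$
B_p=\sum_{j,j+1\in\Delta}(2P_j+Cn^{-2}q_{j+1}+Cq_jq_{j+1})\geq0 .
$$
The remaining terms of $H_M$ change by at most $Cn\la$ in norm. By
(\ref{ends}) and (\ref{qq}),
\begin{equation}
\sum_p\av{F_p^2B_p}\leq Cn^{-1}\sqrt\la+o(\sqrt\la).
\label{cost}
\end{equation}

{\it Step 4. Joining.}
Mark the objects of the two ends by $\pm$. Define positive functionals on the
operators of $M$ by
$$
\omega_{pp'}(A)=\av{(F_p^-)^2(F_{p'}^+)^2\,\Gamma^-_p\Gamma^+_{p'}(A)} .
$$
Their total mass tends to $1$. By (\ref{X}) and (\ref{cost}),
$$
\sum_{p,p'}\omega_{pp'}(X)\leq Cn^{-1}\sqrt\la+o(\sqrt\la).
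$$
In $\omega_{pp'}$ both end sites of $M$ are in pure states of the orbit of
$v_*$. Place normalized copies of $\omega_{pp'}$ along the line. Between two
copies insert fewer than $b$ sites in states of this orbit, in such a way
that all the new $P_j$ have expectation zero. Each junction costs at most
$C\la$, and the resulting energy per site is at least $e$. Therefore
$\omega_{pp'}(H_M)\geq(e|M|-C\la)\,\omega_{pp'}(1)$, that is,
$$
\omega_{pp'}(X)\geq(G-C\la)\,\omega_{pp'}(1).
$$
Summing over $p,p'$ we get $\limsup_{\la\to0}G/\sqrt\la\leq C/n$, uniformly
in $w$. Since $n$ is arbitrary, the proposition follows.\qed

\section{Contour estimate}\label{contour}
In this section we prove Proposition \ref{finite}. Write $H=H_{[0,L-1]}$, and
let $J_z$ be the union of the segments $z$ and $z+1$.
\medskip

{\it Step 1. Energy of domain walls.}
Let $S\subset[0,N-1]$ consist of indices of one parity. Cut out the intervals
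$J_z$, $z\in S$, and apply the definition of $G$ to the at most $|S|+1$
intervals which remain. By (\ref{crude}),
\begin{equation}
H-E(L)\geq\sum_{z\in S}(H_{J_z}-2G-C\nu\la).
\label{local}
\end{equation}
For $S=\{z\}$ this and (\ref{many}) give $\av{K_{J_z}}\leq4G+C\nu\la$. By
Proposition \ref{bdry} this proves (i).

Let $Y_1,\dots,Y_{2\nu}$ be the variables of the blocks of $R$ cells which
make up $J_z$. Put
\begin{align*}
Q_z&=\sum_xD(Y_x)+\sum_x|Y_x-Y_{x+1}|^2,\\
W_z&=\min\Big\{1,\ \delta^{-2}\min_p\max(|Z_z-Y^p|^2,|Z_{z+1}-Y^p|^2)\Big\}.
\end{align*}
Note that $W_z=1$ unless $s_z=s_{z+1}\neq*$. By (\ref{many}) and Proposition
\ref{rep}(i), applied to pairs of adjacent blocks,
$H_{J_z}\geq c\sqrt\la\,Q_z-C\nu\la$.

If $Q_z$ is below a small constant, all the $Y_x$ are within $C\sqrt{Q_z}$ of
one and the same well, and so are their averages $Z_z,Z_{z+1}$. Hence
$W_z\leq C_\delta Q_z$ with $C_\delta$ independent of $\nu$. We apply
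(\ref{local}) to the even and the odd part of an arbitrary set $S$ and take
the mean. For $\hat H=(H-E(L))/\sqrt\la$ this gives
\begin{equation}
\hat H\geq c_\delta\sum_{z\in S}W_z-\varepsilon|S| .
\label{wall}
\end{equation}
Here $c_\delta$ does not depend on $\nu$, and $\varepsilon=o(1)$ for fixed
$\nu$.
\medskip

{\it Step 2. Bounds for the semigroup.}
We use exponential weights in the manner of Agmon \cite{A} and Davies
\cite{D}. Let $\beta>1$ be a constant, to be fixed in Step 3. Let
$F=\sum_{z\in S}f_z(Z_z,Z_{z+1})$, where the $f_z$ are real and have Lipschitz
constants at most $C_\delta\beta$. Then $F$ involves at most $6b\nu R|S|$
sites. Changing the variable at one site changes $F$ by at most
$\vartheta=C_\delta\beta/(\nu R)$, and $\vartheta\leq1/4$ for small $\la$.

Let $A$ be a term of $H$ acting on $\ell+1$ sites. Freezing the variables at
these sites, we write $F=F_0+F_1$, where $F_0$ commutes with $A$ and $F_1$,
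and $\|F_1\|\leq(\ell+1)\vartheta$. The Hermitian part of $e^FAe^{-F}$ is
$\cosh(\mathrm{ad}F_1)A$. It differs from $A$ by at most
$(\cosh(2(\ell+1)\vartheta)-1)\|A\|$. We sum over the terms which meet the
sites involved in $F$, using $(\ell+1)^3e^{\ell/2}\leq C2^\ell$. The result is
\begin{equation}
\mathrm{Re}\,(e^F\hat He^{-F})\geq\hat H-C_\delta\beta^2\nu^{-1}|S| .
\label{agmon}
\end{equation}

Set $t_0=\beta/c_\delta$ and $V=e^{-t_0\hat H}$. Choose $\nu$ large, and then
$\la$ small, so that $t_0(\varepsilon+C_\delta\beta^2\nu^{-1})\leq1$. Since
$\hat H\geq0$, (\ref{agmon}) gives
\begin{equation}
\|e^FVe^{-F}\|\leq e^{|S|}.
\label{V1}
\end{equation}
Next let $F_t=c_\delta t\sum_{z\in S}W_z$ and
$\Psi_t=e^{F_t}e^{-t\hat H}\Psi_0$ for $0\leq t\leq t_0$. By (\ref{wall}) and
(\ref{agmon}),
$\frac d{dt}\log\|\Psi_t\|\leq(\varepsilon+C_\delta\beta^2\nu^{-1})|S|$.
Hence
\begin{equation}
\|e^{\beta\sum_{z\in S}W_z}V\|\leq e^{|S|}.
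\label{V2}
\end{equation}

Let $\Pi,\Pi'$ be projections each of which prescribes some of the labels.
Suppose that $W_z=1$ on the range of $\Pi$ for $z\in S$. Suppose also that
for $z\in S'$ the two projections prescribe different labels, neither of them
$*$. Then
\begin{equation}
\|\Pi V\Pi'\|\leq e^{-(\beta-1)\max(|S|,|S'|)}.
\label{step}
\end{equation}
The bound with $S$ follows from (\ref{V2}). For the bound with $S'$ use
(\ref{V1}), with $f_z(Z_z)$ equal to $\beta$ on the ball prescribed by $\Pi$
and to $0$ on the ball prescribed by $\Pi'$.
\medskip

{\it Step 3. Contours.}
Consider the rectangle of lattice points $(z,k)$ with $0\leq z<N$ and
$|k|\leq N$. To a labelling $s$ of its points we give the complex weight
$$
\mu(s)=\av{\Phi,\Pi_NV\Pi_{N-1}V\cdots\Pi_{-N}V\Phi},
$$
where $\Pi_k$ prescribes the labels of the row $k$. Summing over the label of
a point removes the corresponding projection. Since $V\Phi=\Phi$, the
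marginal of $\mu$ on the row $0$ is the distribution of the labels in $\Phi$.

Call an edge good if its ends have the same label and this label is not $*$.
Otherwise call it bad. Let $s_A$ be a labelling of a subset $A$ which has at
least $l$ bad edges inside $A$. We claim that its marginal weight satisfies
\begin{equation}
|\mu(s_A)|\leq e^{-(\beta-1)l/4}.
\label{cyl}
\end{equation}
Let $S_k$ be the set of $z$ such that $(z,k)$ has the label $*$ or forms a bad
edge with $(z+1,k)$. Let $S'_k$ be the set of $z$ such that $(z,k-1)$ and
$(z,k)$ have different labels other than $*$. Only points of $A$ are counted.
Then $l\leq\sum_k(3|S_k|+|S'_k|)$. Now (\ref{cyl}) follows by applying
(\ref{step}) to each factor $V$.

Draw the dual edge across each bad edge, and call the connected components of
the drawing contours. Let $x=(z,0)$ and $x'=(z',0)$ be as in (ii). Let
${\cal E}$ be the event that they do not have a common label other than $*$.
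On ${\cal E}$ no path of good edges joins $x$ to $x'$. By planar duality some
contour then contains one of the following: a circuit surrounding $x$ or
$x'$, or a path which has both ends outside the rectangle and crosses the row
$0$ between $x$ and $x'$.

Let ${\cal G}$ be the family of all connected sets of dual edges which contain
such a circuit or path. By the assumption on $z,z'$, such a path has length
at least $|z-z'|$. So a member of ${\cal G}$ with $l$ edges comes within
distance $l$ of $x$ or $x'$. The number of these members is at most $C_1^l$,
where $C_1$ is an absolute constant.

As $\mu$ is not positive, we cannot use a union bound. We use the identity
$$
1_{\cal E}=\sum_{\emptyset\neq{\cal F}\subset{\cal G}}(-1)^{|{\cal F}|+1}\,
1_{\cal E}\prod_{\gamma\in{\cal F}}1_{\{\gamma\text{ is a contour}\}} .
$$
A term vanishes unless the $\gamma\in{\cal F}$ are disjoint. Let $l$ be their
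total number of edges. The term depends only on the labels of $x$, $x'$ and
the corners of the squares whose centres lie on these $\gamma$. There are at
most $6l+2$ such points. Each labelling of them which contributes has at
least $l$ bad edges. By (\ref{cyl}) the sum of the term against $\mu$ has
modulus at most $(b+1)^{6l+2}e^{-(\beta-1)l/4}$. Consequently
$$
\mathrm{Prob}({\cal E})\leq(b+1)^2
\Big[\exp\Big(\sum_{l\geq1}\big(C_1(b+1)^6e^{-(\beta-1)/4}\big)^l\Big)-1\Big].
$$
This is at most $\delta$ when $\beta$ is large, depending only on $b$ and
$\delta$. The constants are thus chosen in the order
$\delta,\beta,\nu,\la$. Proposition \ref{finite} is proved.\qed

\section{Discussion}
We have shown that $\Red_d$ defines the integers for every $d\geq2$, and that
nearest neighbour qubit chains have stable ordered phases of every period
$b\geq3$. Both facts come from the matrix $T$, which is conjugate to a
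rotation but is not unitary. Its orbits move on the Bloch sphere with varying
speed. Hence all harmonics appear in (\ref{fourier}), and a uniform field
resonates with every rational angle already at first order.

Theorem \ref{main2} gives neither a spectral gap nor the exact number of pure
ground states. We expect a gap and exactly $b$ periodic pure ground states.
We also expect the phase to persist for $|\theta-\pi a/b|<c\sqrt\la$. The
theorem covers only a width of order $\la^{3/2}$.

The interaction (\ref{model}) is not invariant under reflection of the chain.
We do not know whether the reflection symmetric part of $\Red_2$ is definable
in an o-minimal structure. Corollary \ref{logic}(ii) uses several matrices,
and it leaves open whether membership of a single rational matrix in $\Red_2$
is decidable.

\appendix
\section{Proof of Proposition \ref{rep}}
The estimate is a static quantum analogue of the second order
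Boltzmann--Gibbs principle for exclusion processes \cite{GJ}. We number the
cells of $I$ by $1,\dots,r$ and write $K=\av{K_I}$.
\medskip

{\it Part (i).}
Let $u_i$ be a fixed component of $y_i$, and $\bar u$ its mean over $I$. Let
$\tau_i$ transpose the sites of $u_i$ and $u_{i+1}$, and put
$d_i=\|(\tau_i-1)\Phi\|$. By Lemma \ref{move}, $\sum_id_i^2\leq CK$.

Let $X$ be a real function of the variables $y$ which commutes with $\tau_i$.
Conjugation by $\tau_i$ changes the sign of $A=X(u_i-u_{i+1})$. Hence
$$
2\av{A}=\av{(1-\tau_i)\Phi,A\Phi}+\av{\tau_i\Phi,A(1-\tau_i)\Phi},
$$
and so
\begin{equation}
|\av{X(u_i-u_{i+1})}|\leq2\|X\Phi\|\,d_i .
\label{parts}
\end{equation}
Set
$$
U_l=\sum_{i\leq l}(u_i-\bar u)=\sum_{i=1}^{r-1}c_i(u_i-u_{i+1}),
\qquad c_i=\min(i,l)-\frac{il}r\in[0,l].
$$
We multiply by $U_l$ and apply (\ref{parts}) to each term. For $i\neq l$ we
take $X=U_l$. For $i=l$ we take $X=U_l-(u_l-u_{l+1})/2$, which produces an
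additional term of at most $6c_l$. Thus
$\av{U_l^2}\leq6l+Cl\|U_l\Phi\|\sqrt{rK}$, and therefore
\begin{equation}
\av{U_l^2}\leq C(l+l^2rK).
\label{U}
\end{equation}
Division by $l^2$ gives (i) for the first $l$ cells. For the last $l$ cells
reverse the numbering.
\medskip

{\it Part (ii).}
Let $K_i$ be the expectation of the sum of the $P_j$ inside the cell $i$. The
operator $f(Y)$ is within $C_f/r$ of $f(Y-y_i/r)$, which acts outside this
cell. Let $A$ act in the cell, and let $A'$ be its conjugate by at most two
transpositions of sites of equal class in the cell. By Lemma \ref{move},
\begin{equation}
|\av{f(Y)(A-A')}|\leq C_f\|A\|(r^{-1}+\sqrt{K_i}).
\label{cell}
\end{equation}
The mean of $\sqrt{K_i}$ over the cells is at most
$\sqrt{K/r}\leq r^{-1}+K$. Take $A=\sigma_j^\alpha$ and $A'=y_i^{k\alpha}$,
and average over $j$. This proves (ii).
\medskip

{\it Part (iii).}
Using a tubular neighbourhood, extend $f|_{\cal S}$ to a non-negative smooth
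function and subtract it from $f$. It then suffices to prove
$|\av{g(Y)}|\leq C_g(r^{-1}+rK)$ for smooth $g$ vanishing on ${\cal S}$.

Put $\rho_k(Y)=(1+\sum_\alpha Y^{k\alpha}\sigma^\alpha)/2$ and consider the
equations
\begin{equation}
(\rho_k\ot\rho_{k+1})\psi=0,\qquad0\leq k\leq b-2 .
\label{ideal}
\end{equation}
Since $\psi$ has Schmidt rank two, they force each $\rho_k$ to be singular,
and hence to be a projection of rank one. By (\ref{T}) their solution set is
${\cal S}$.

At a point of ${\cal S}$ use orthonormal bases in which every $\rho_k$ is
$|0\rangle\langle0|$. Then
$\psi=\psi_{10}|10\rangle+\psi_{01}|01\rangle+\psi_{11}|11\rangle$ with
$\psi_{10}\psi_{01}\neq0$. The linearized equations for the traceless
Hermitian variations $\dot\rho_k$ are
$$
(\dot\rho_k)_{11}=(\dot\rho_{k+1})_{11}=0,\qquad
\psi_{10}(\dot\rho_k)_{01}+\psi_{01}(\dot\rho_{k+1})_{01}=0 .
$$
Their solution space has real dimension $2=\dim{\cal S}$. So near each point
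of ${\cal S}$ some $3b-2$ real components of (\ref{ideal}) are coordinates
transversal to ${\cal S}$. By Hadamard's lemma and a partition of unity, $g$
is a finite sum of terms $\phi g_O$, where $\phi$ is smooth and
$$
g_O(Y)=\tr(\rho_k\ot\rho_{k+1})O,\qquad
O=|\psi\rangle\langle\chi|+|\chi\rangle\langle\psi|,\qquad
\chi\in\C^2\ot\C^2 .
$$

Let $O_i$ be $O$ acting on the sites $3bi+k$ and $3bi+k+1$. By the Schwarz
inequality, $|\av{\phi(Y)O_i}|\leq C_g(r^{-1}+\sqrt{K_i})$. Expand $O$ in
products of Pauli matrices. Each term of $O_i$ is conjugate, as in
(\ref{cell}), to the corresponding term of $g_O(y_i)$. Hence
$$
\Big|\Big\langle\phi(Y)\,\frac1r\sum_ig_O(y_i)\Big\rangle\Big|
\leq C_g(r^{-1}+K).
$$
Finally, $r^{-1}\sum_ig_O(y_i)-g_O(Y)$ is a linear combination of the
expressions
$$
\frac1r\sum_iu_iu'_i-\bar u\bar u'
=\frac1r\sum_{l=1}^{r-1}U_l(u'_l-u'_{l+1}),
$$
where $u,u'$ are components of the classes $k,k+1$. The operator
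$X=\phi(Y)U_l$ commutes with the transposition of the sites of $u'_l$ and
$u'_{l+1}$. By (\ref{parts}) and (\ref{U}), the expectation of $\phi(Y)$ times
such an expression has modulus at most
$$
C_g\,r^{-1}(r+r^3K)^{1/2}(rK)^{1/2}\leq C_g(\sqrt K+rK)\leq C_g(r^{-1}+rK).
$$
This proves (iii).\qed

\end{document}
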